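\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}

\title{A pointwise proof of the Hardy--Moser--Trudinger inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a one-page proof of the Hardy--Moser--Trudinger inequality of Wang and Ye. Solving one Poisson equation splits a function into an $H^1_0$ part and a bounded part. This bounds the Wang--Ye integrand, at every point, by a constant times a Moser integrand. The reduction to Moser's inequality uses no rearrangement, no blow-up analysis, and no Green function or positive solution of the Hardy operator. The same bound gives short proofs of the inequality on convex domains and of the existence of an extremal. Its best constant is $16$.
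\end{abstract}

\maketitle

\section{Introduction}

Let $B\subset\mathbb R^2$ be the unit disc. Integrals are over $B$, with respect to Lebesgue measure, unless otherwise indicated. Put
\[
s=1-|x|^2,\qquad a=s^{-2},\qquad
H(f,g)=\int(\nabla f\cdot\nabla g-afg),\qquad H(f)=H(f,f).
\]
The form $H$ is positive definite on $C_c^\infty(B)$, see \eqref{hardy} below. Let $\cH$ be the completion of $C_c^\infty(B)$ in the norm $H^{1/2}$. The main theorem of Wang and Ye is the following.

\begin{theorem}[{\cite[Theorem 1]{WY}}]\label{main}
There is a constant $C_0$ such that
\[
\int e^{4\pi u^2/H(u)}\le C_0\qquad\text{for all }u\in\cH\setminus\{0\}.
\]
\end{theorem}

It strengthens the disc case of Moser's classical inequality \cite{Mo}: there is an absolute constant $c_M$ such that, for every planar domain $\Omega$ of finite area,
\begin{equation}\label{moser}
\int_\Omega e^{4\pi v^2}\le c_M|\Omega|
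\qquad\text{if } v\in H_0^1(\Omega),\ \|\nabla v\|_2\le1 .
\end{equation}
The exponent $4\pi$ is sharp in \eqref{moser}, and hence in Theorem \ref{main}. The difficulty in Theorem \ref{main} is that $H(u)$ does not control $\|\nabla u\|_2$, and yet nothing may be lost in the exponent.

\subsection*{Previous proofs}
\begin{itemize}
\item Wang and Ye \cite{WY} use hyperbolic symmetrization, subcritical maximizers, blow-up analysis, the Green function of $-\Delta-a$, and \eqref{moser}. Y.~Yang \cite{Y} later reproved their results by the method of energy estimates.
\item Tintarev \cite{T} has the shortest previous proof that we know, and it covers a class of radial potentials. He reduces to radial functions by the P\'olya--Szeg\H o and Hardy--Littlewood inequalities on the hyperbolic plane. He then divides by a positive solution of $-\Delta\varphi=a\varphi$ and changes the radial variable. The ground state alternative shows that the new disc has finite radius, and \eqref{moser} applies.
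\item Nguyen \cite{N1} (see also \cite[\S1]{N2}) symmetrizes in the same way. He then reduces to \eqref{moser} by transplanting along the Green function of $-\Delta-a$.
\item Lu and Q.~Yang \cite{LY} avoid the reduction to radial functions. They use the hyperbolic heat kernel, a Poincar\'e--Sobolev inequality, O'Neil's rearrangement lemma and Adams' lemma. They also prove the version for convex domains conjectured in \cite{WY}.
\end{itemize}

\subsection*{What is new}
We reduce Theorem \ref{main} to \eqref{moser} by a linear map and a pointwise inequality.

\begin{theorem}\label{point}
There is an absolute constant $\kappa$ with the following property. Given $u\in C_c^\infty(B)\setminus\{0\}$, define $h,w\in C^\infty(\overline B)$ by
\[
-\Delta h=au\ \text{ in }B,\qquad h=0\ \text{ on }\partial B,\qquad w=u-h .
\]
Then $0<\|\nabla w\|_2^2\le H(u)$, and
\begin{equation}\label{pw}
\frac{4\pi u(x)^2}{H(u)}\le\frac{4\pi w(x)^2}{\|\nabla w\|_2^2}+\kappa
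\qquad\text{for every }x\in B.
\end{equation}
\end{theorem}

Section \ref{sec:proof} is the entire proof of Theorems \ref{main} and \ref{point}. Like \cite{WY,T,N1}, it quotes \eqref{moser}. Otherwise it uses only Green's formulas for the ordinary Laplacian on the disc, M\"obius maps and the Cauchy--Schwarz inequality. In particular, it removes both main ingredients of the short proofs \cite{T,N1}: symmetrization on the hyperbolic plane, and the construction and study of a positive solution of $-\Delta\varphi=a\varphi$.

The later sections are supplements. Section \ref{sec:dom} deduces the inequality on convex domains. Section \ref{sec:ext} gives a short proof of the second theorem of \cite{WY}, the existence of an extremal. Section \ref{sec:16} shows that the best constant in \eqref{pw} is $\log16$. To our knowledge, Theorem \ref{point}, its sharp form and the resulting proofs are new. For radial functions, an integrated comparison with the same constant, expressed through the Green function, is due to Nguyen \cite{N1}.

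Two older ideas lie behind the argument. Absorbing a bounded term with leftover energy is a familiar device; see Ruf \cite{R} and \cite[\S5]{WY}. The splitting $u=w+h$ was suggested by Aronszajn's theorem on sums of reproducing kernels \cite{Ar}, although that theorem is not used.

\section{Proof of Theorems \ref{main} and \ref{point}}\label{sec:proof}

We first recall the standard proof of Hardy's inequality with a remainder. Let $f\in C^\infty(\overline B)$ vanish on $\partial B$, so that $f=O(s)$. We have $\operatorname{div}(x/s)=2a$ and $|x/s|^2=a-1/s$. Expanding the square and integrating by parts gives
\begin{equation}\label{hardy}
H(f)=\int\Big|\nabla f+\frac{x}{s}f\Big|^2+\int\frac{f^2}{s}\ \ge\ \int f^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{point}]
\emph{Step 1: the energy splits.}
The equation for $h$ reads $-\Delta h-ah=aw$. Multiplying by $w$ and by $h$ gives $H(h,w)=\int aw^2$ and $H(h)=\int awh$. Since $H(u)=H(w)+2H(h,w)+H(h)$, we obtain
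\begin{equation}\label{split}
H(u)=\|\nabla w\|_2^2+D,\qquad\text{where}\quad
D:=H(h)+\int aw^2\ \ge\ \|h\|_2^2+\|w\|_2^2 .
\end{equation}
The last inequality follows from \eqref{hardy} and $a\ge1$. If $w\equiv0$, then $H(u)=H(h)=\int awh=0$, contradicting \eqref{hardy}. So $\|\nabla w\|_2$ and $D$ are positive.

\smallskip
\emph{Step 2: $D$ controls $h$ uniformly.}
Let $G=\log(1/|x|^2)$ and $k=a(G-s)$. Near $\partial B$ we have $G=-\log(1-s)=s+O(s^2)$, so $k\in L^2(B)$. Since $-\Delta G=4\pi\delta_0$ and $-\Delta s=4$, Green's formula gives
\[
4\pi h(0)-4\int h=\int(G-s)(-\Delta h)=\int k\,(w+h).
\]
By Cauchy--Schwarz and \eqref{split}, there is an absolute constant $\kappa$ such that
\begin{equation}\label{origin}
4\pi h(0)^2\le\kappa D .
\end{equation}
Given $x\in B$, let $m$ be a M\"obius automorphism of $B$ with $m(0)=x$. Then $(a\circ m)|m'|^2=a$ and $\Delta(f\circ m)=|m'|^2(\Delta f)\circ m$. So the splitting of $u\circ m$ is $w\circ m+h\circ m$. It has the same $D$, because composition with $m$ preserves $\int|\nabla f|^2$ and $\int af^2$. Applying \eqref{origin} to $u\circ m$ gives $4\pi h(x)^2\le\kappa D$.

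\smallskip
\emph{Step 3: Cauchy--Schwarz in $\mathbb R^2$.}
At every point of $B$,
\[
u^2=(w+h)^2\le\big(\|\nabla w\|_2^2+D\big)\Big(\frac{w^2}{\|\nabla w\|_2^2}+\frac{h^2}{D}\Big)
\le H(u)\Big(\frac{w^2}{\|\nabla w\|_2^2}+\frac{\kappa}{4\pi}\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $u\in C_c^\infty(B)\setminus\{0\}$, exponentiate \eqref{pw} and apply \eqref{moser} to $w/\|\nabla w\|_2\in H_0^1(B)$. This gives the inequality with $C_0=e^\kappa c_M\pi$. A general $u\in\cH\setminus\{0\}$ is the limit in $\cH$ of such functions. By \eqref{hardy} they converge in $L^2$, and so a.e.\ along a subsequence. Fatou's lemma finishes the proof.
\end{proof}

\section{Other domains}\label{sec:dom}

Being pointwise, \eqref{pw} survives a conformal change of variables. Let $\Omega\subset\mathbb R^2$ be a simply connected domain of finite area, and let $F:\Omega\to B$ be a conformal bijection. Put
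\[
a_\Omega=\frac{|F'|^2}{(1-|F|^2)^2},\qquad
H_\Omega(u)=\int_\Omega\big(|\nabla u|^2-a_\Omega u^2\big),\qquad
d(x)=\operatorname{dist}(x,\partial\Omega).
\]

\begin{corollary}
For every $u\in C_c^\infty(\Omega)\setminus\{0\}$,
\[
\int_\Omega e^{4\pi u^2/H_\Omega(u)}\le e^\kappa c_M|\Omega| .
\]
If $\Omega$ is convex, the same bound holds with $a_\Omega$ replaced by $1/(4d^2)$.
\end{corollary}

The convex case is the conjecture of \cite{WY} proved in \cite{LY}, here with a constant that depends only on the area.

\begin{proof}
Apply \eqref{pw} to $u\circ F^{-1}$, noting that $H(u\circ F^{-1})=H_\Omega(u)$, and compose with $F$. The function $w\circ F$ lies in $H_0^1(\Omega)$ and has the same Dirichlet integral as $w$. Now use \eqref{moser} on $\Omega$.

For convex $\Omega$ it suffices to show that $a_\Omega\ge1/(4d^2)$. We recall the standard argument, also used in \cite{LY}. Fix $x\in\Omega$, and let $P\supset\Omega$ be a supporting half-plane at a boundary point nearest to $x$. A conformal bijection $f:P\to B$ with $f(x)=0$ has $|f'(x)|=1/(2d(x))$. The Schwarz--Pick lemma for $f\circ F^{-1}$ gives $|f'(x)|^2\le a_\Omega(x)$.
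\end{proof}

\section{Existence of an extremal}\label{sec:ext}

\begin{theorem}[{\cite[Theorem 2]{WY}}]\label{ext}
The supremum $S=\sup\{\int e^{4\pi u^2}:u\in\cH,\ H(u)\le1\}$ is attained by some $u\in\cH$ with $H(u)=1$.
\end{theorem}

We follow the scheme of Carleson and Chang, as do \cite{WY,N1}, with \eqref{pw} in place of blow-up analysis or transplantation. We quote two classical facts about Moser's functional. Let $v_n\rightharpoonup v$ in $H_0^1(B)$, with $\|\nabla v_n\|_2=1$.
\begin{itemize}
\item[(L)] If $v\ne0$, then $e^{4\pi v_n^2}$ is bounded in $L^q(B)$ for some $q>1$ (Lions \cite[Theorem I.6]{L}).
\item[(CC)] If $v=0$, then $\limsup\int e^{4\pi v_n^2}\le\pi(1+e)$ (Carleson and Chang \cite{CC}, in the form also used in \cite[\S6]{WY}).
\end{itemize}

By \eqref{hardy}, a Cauchy sequence for $H$ converges in $L^2(B)\cap H^1_{\rm loc}(B)$, and \eqref{hardy} passes to the limit. So $\cH$ embeds continuously in $L^2(B)\cap H^1_{\rm loc}(B)$, and \eqref{hardy} holds on $\cH$. Also $H_0^1(B)\subset\cH$, and on $H_0^1(B)$ the form $H$ is given by its defining integral.

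We now need a precise constant in \eqref{origin}.

\begin{lemma}\label{p}
There is a radial function $p\in\cH\cap C^1(B)$ with $-\Delta p=a(p+G)$ such that Theorem \ref{point} holds with $\kappa=p(0)$. Moreover,
\begin{equation}\label{test}
H(p+W)\le4\pi p(0)+\|\nabla W\|_2^2\qquad\text{for all }W\in H_0^1(B).
\end{equation}
\end{lemma}

\begin{proof}
We have $aG=k+1/s$ and $-\Delta s-as=4-1/s$. For $f\in C_c^\infty(B)$, it follows from \eqref{hardy} and $H(|f|)=H(f)$ that
\[
\int aG|f|=\int(4+k)|f|-H(s,|f|)\le C\,H(f)^{1/2}.
\]
By Fatou's lemma, the bound extends to $f\in\cH$. So there is a unique $p\in\cH$ with
\[
H(p,f)=\int aGf\qquad\text{for all }f\in\cH.
\]
By uniqueness, $p$ is radial. It solves $-\Delta p=a(p+G)$, and the right side is in $L^q_{\rm loc}$ for every $q<\infty$. Hence $p\in W^{2,q}_{\rm loc}$ for these $q$, and $p\in C^1(B)$.

Write $p(\rho)$ for the value of $p$ on $|x|=\rho$. Green's formula gives
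\[
4\pi\big(p(0)-p(\rho)\big)=\int_{|x|<\rho}a\,(p+G)\log\frac{\rho^2}{|x|^2}.
\]
The integrand is dominated by $aG(|p|+G)\in L^1(B)$. So $p(\rho)$ has a limit as $\rho\to1$, and this limit is $0$ because $\int p^2/s<\infty$. Therefore
\begin{equation}\label{kappa}
4\pi p(0)=\int aG(p+G)=H(p)+\int aG^2 .
\end{equation}

In the notation of Section \ref{sec:proof}, Cauchy--Schwarz and \eqref{kappa} give
\[
4\pi|h(0)|=\Big|\int aGu\Big|=\Big|H(p,h)+\int aGw\Big|\le\big(4\pi p(0)\,D\big)^{1/2}.
\]
This is \eqref{origin} with $\kappa=p(0)$, so Theorem \ref{point} holds with this constant. Finally, by \eqref{kappa},
\begin{align*}
H(p+W)&=H(p)+2\int aGW+\|\nabla W\|_2^2-\int aW^2\\
&=4\pi p(0)+\|\nabla W\|_2^2-\int a(G-W)^2.\qedhere
\end{align*}
\end{proof}

From now on $\kappa=p(0)$. In the notation of \cite{WY}, $G+p=4\pi G_0$ and $\kappa=4\pi C_G$.

\begin{lemma}\label{lower}
$S>\pi+\pi e^{\kappa+1}$.
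\end{lemma}

\begin{proof}
We use a variant of the usual test function that needs no gluing. For small $\eps>0$, let
\[
W=\log\frac{1+\eps}{|x|^2+\eps},\qquad U=p+W,\qquad A=\kappa+\frac{\|\nabla W\|_2^2}{4\pi}.
\]
By \eqref{test}, $H(U)\le4\pi A$, so $S\ge\int e^{U^2/A}$. Also
\[
A=\kappa+\int_0^1\frac{t\,dt}{(t+\eps)^2}=\log\frac1\eps+\kappa-1+O(\eps).
\]
On the disc $E=\{|x|<\eps^{1/4}\}$ we have $p=\kappa+O(\eps^{1/4})$. Since $U^2/A\ge2U-A$,
\[
\int_E e^{U^2/A}\ge e^{2\kappa-A-O(\eps^{1/4})}\,\pi\int_0^{\sqrt\eps}\frac{dt}{(t+\eps)^2}
\ge\pi e^{\kappa+1}-O(\eps^{1/4}).
\]
As $\eps\to0$, $U\to p+G\not\equiv0$ pointwise off the origin. By Fatou's lemma there is $c>0$ such that, for small $\eps$,
\[
\int_{B\setminus E}e^{U^2/A}\ge\int_{B\setminus E}\Big(1+\frac{U^2}A\Big)\ge\pi-\pi\sqrt\eps+\frac cA .
\]
Add the two bounds. Since $A\sim\log(1/\eps)$, the gain $c/A$ exceeds the errors for small $\eps$.
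\end{proof}

\begin{proof}[Proof of Theorem \ref{ext}]
By density and Fatou's lemma, there are $u_n\in C_c^\infty(B)$ with $H(u_n)=1$ and $\int e^{4\pi u_n^2}\to S$. Let $w_n$ be given by Theorem \ref{point}, and put $v_n=w_n/\|\nabla w_n\|_2$. Then
\begin{equation}\label{dom}
e^\kappa e^{4\pi v_n^2}-e^{4\pi u_n^2}\ge0 .
\end{equation}
Pass to a subsequence so that $u_n\rightharpoonup u$ in $\cH$ and $v_n\rightharpoonup v$ in $H_0^1(B)$. By Rellich's theorem we may assume that both sequences also converge a.e.

Suppose that $v=0$. The definition of $w_n$ and the bound $\|\nabla w_n\|_2\le1$ give
\[
H(u_n,\varphi)=\int\nabla w_n\cdot\nabla\varphi\longrightarrow0\qquad\text{for all }\varphi\in C_c^\infty(B).
\]
So $u=0$. Fatou's lemma applied to \eqref{dom}, together with (CC), now gives
\[
\pi(e^\kappa-1)\le e^\kappa\pi(1+e)-S .
\]
Thus $S\le\pi+\pi e^{\kappa+1}$, contradicting Lemma \ref{lower}.

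Hence $v\ne0$. By (L) and \eqref{dom}, $e^{4\pi u_n^2}$ is bounded in $L^q(B)$ for some $q>1$. Vitali's theorem gives $\int e^{4\pi u^2}=S$. We have $H(u)\le1$, and $u\neq0$ since $S>\pi$. If $H(u)<1$, normalizing $u$ would increase the integral. So $H(u)=1$.
\end{proof}

\section{The best constant in the pointwise bound}\label{sec:16}

\begin{proposition}
We have $p(0)=\log16$, so Theorem \ref{point} holds with $e^\kappa=16$. No smaller constant works in \eqref{pw}, even if $w$ may be any nonzero function in $H_0^1(B)$ depending on $u$, and the inequality is required only a.e.
\end{proposition}

\begin{proof}
Write $G+p=\sqrt s\,y(s)$. Off the origin, $-\Delta(G+p)=a(G+p)$. This becomes
\[
s(1-s)y''+(1-2s)y'-\tfrac14y=0,\qquad0<s<1 .
\]
The solutions of this hypergeometric equation are spanned by $K(s)$ and $K(1-s)$, where $K$ is the complete elliptic integral \cite[\S17.3]{AS}:
\[
K(t)=\int_0^{\pi/2}\frac{d\theta}{\sqrt{1-t\sin^2\theta}},\qquad
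K(t)=\frac12\log\frac{16}{1-t}+o(1)\quad\text{as }t\to1 .
\]
The function $|\nabla f+xf/s|^2=s|\nabla(f/\sqrt s)|^2$ is integrable near $\partial B$ for $f=p$, by \eqref{hardy}, and it is bounded there for $f=G$. Hence $\int_0^{1/2}s\,y'(s)^2\,ds<\infty$. By Cauchy--Schwarz, $y=O(\sqrt{\log(1/s)})$ as $s\to0$, which excludes $K(1-s)$. Thus, for some constant $c$,
\[
G+p=c\sqrt s\,K(s)=\frac c2\,(G+\log16)+o(1)\qquad\text{as }x\to0 .
\]
Since $p$ is continuous, $c=2$ and $\kappa=p(0)=\log16$.

Now suppose that for each $u\in C_c^\infty(B)\setminus\{0\}$ there is $v\in H_0^1(B)$ with
\[
\|\nabla v\|_2\le1\qquad\text{and}\qquad 4\pi u^2/H(u)\le4\pi v^2+\kappa'\quad\text{a.e.}
\]
By density and Rellich's theorem, the same holds for each $u\in\cH\setminus\{0\}$. Take $u=p+\min(G,T)$ with $T$ large. By \eqref{test}, $H(u)\le4\pi(T+\kappa)$. On the disc $\{G\ge T\}$ we have $u=T+\kappa+O(e^{-T/2})$, so
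\[
4\pi v^2\ge T+\kappa-\kappa'-O(e^{-T/2})\qquad\text{a.e.\ on }\{G\ge T\}.
\]
This disc has capacity $4\pi/T$ relative to $B$, so the essential infimum of $4\pi v^2$ over it is at most $T$. Letting $T\to\infty$ gives $\kappa'\ge\kappa$.
\end{proof}

\end{document}
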